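\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage,colonequals}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof that Grothendieck's Constant Exceeds the Davie--Reeds Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that the real Grothendieck constant is larger than $1.6775$. This implies Heilman's theorem $K_G\geq c+10^{-26}$, where $c=1.676956\ldots$ is the bound of Davie and Reeds. Every step, including the arithmetic, can be checked by hand.
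\end{abstract}

\maketitle

\section{Introduction}

The real Grothendieck constant $K_G$ is the least $K>0$ for which
\begin{equation}\label{groeq}
\sum_{i=1}^{p}\sum_{j=1}^{q}a_{ij}\langle v_i,w_j\rangle
\leq K\max_{\epsilon_i,\delta_j\in\{-1,1\}}\sum_{i=1}^{p}\sum_{j=1}^{q}a_{ij}\epsilon_i\delta_j
\end{equation}
holds for all finite real matrices $(a_{ij})$ and all unit vectors $v_i,w_j$ in a Euclidean space. (The vectors span at most $p+q$ dimensions, so one may take the space to be $\R^{p+q}$.) Grothendieck \cite{groth53} proved that $K_G$ is finite, and its value is still unknown. The surveys \cite{pisier12,khot12} describe its role in analysis, optimization and quantum information.

\subsection{Known Upper Bounds}
Krivine's bound $K_G\leq\pi/(2\log(1+\sqrt2))=1.7822\ldots$ \cite{krivine77} was shown not to be sharp in \cite{braverman13}. A recent computer-assisted argument gives $K_G\leq1.7799$ \cite{hjm26}.

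\subsection{Known Lower Bounds}
Davie \cite{davie84} and Reeds \cite{reeds91} raised Grothendieck's lower bound of $\pi/2$ to
$$c=1.676956674215576\ldots.$$
This stood until 2026, when Heilman \cite{heilman26} proved $K_G\geq c+10^{-26}$ and, concurrently, Jones and Malavolta \cite{jm26} proved $K_G\geq c+10^{-12}$. Much larger bounds followed: $6\pi/11=1.7135\ldots$ by Saha et al.\ \cite{saha26}, and $1.773$ by Heilman, Jones and Malavolta \cite{hjm26}.

\subsection{Brief Review of the Earlier Proofs}
Let $P_k$ be the projection onto the Hermite polynomials of degree $k$ on Gaussian space. Each of these bounds amounts to an estimate, independent of the dimension, for the $L_\infty\to L_1$ norm of an operator $\sum_k c_kP_k$. Davie and Reeds computed this norm for $P_1-\lambda I$.

Both \cite{heilman26} and \cite{jm26} use $P_1-\lambda I-\beta P_3$ with a tiny $\beta>0$. They solve the Davie--Reeds problem, describe its maximizers, estimate the cubic Hermite coefficients of all maximizers, and prove a stability theorem to cover the near-maximizers. The proof in \cite{jm26} is the simplest earlier one that we know. The paper \cite{saha26} proves a sharp bound for $2P_1-P_3$, attained by half spaces, using interval arithmetic. The bound in \cite{hjm26} rests on a large numerical certificate.

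\subsection{Our Contribution}
We replace the identity in the Davie--Reeds operator by the Gaussian noise operator $T_\rho=\sum_k\rho^kP_k$, and work with
\begin{equation}\label{opdef}
4P_1-T_{15/17}.
\end{equation}

\begin{theorem}[\textbf{Main}]\label{mainthm}
$$K_G\geq\frac{53\pi}{17\big(8-\pi+4\arctan(1/4)\big)}>1.6775.$$
In particular, $K_G>c+5\cdot10^{-4}>c+10^{-26}$.
\end{theorem}

The $L_\infty\to L_1$ norm of \eqref{opdef} is found exactly from two observations.
\begin{itemize}
\item[(a)] The inequality $(1-\sigma s)(1-\sigma t)\geq0$, for $s,t\in[-1,1]$ and $\sigma=\pm1$, bounds the noisy correlation of two functions from below by an affine functional of their sum.
\item[(b)] What remains is one Gaussian integral on the line, which is estimated by comparing a convex function with a chord.
\end{itemize}
There is no perturbation, stability theorem, rearrangement or Hermite expansion, and the Davie--Reeds bound is not used. Theorem \ref{mainthm} is numerically weaker than the bounds of \cite{saha26,hjm26}; its interest lies in the proof.

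\subsection{Sources of the Ideas}
Subtracting a positive operator from $P_1$ and testing on $x/\|x\|$ is the method of Davie and Reeds, and the discretization in Section \ref{secmain} is standard. Passing from $f,g$ to $(f+g)/2$ and a single Gaussian direction appears in \cite{jm26,saha26}. The closest earlier statement to our Proposition \ref{normprop} is the inequality of \cite{saha26} for $2P_1-P_3$, where half spaces are also extremal. The inequality in (a) is the triangle inequality for signs that underlies Bell's inequality \cite{bell64}. Applying it at a Gaussian vector lying between two correlated ones is a device of Kindler and O'Donnell \cite{ko12}. We have not seen these ideas combined with the operator \eqref{opdef} before.

\subsection{Organization}
Sections \ref{secthree} and \ref{secone} carry out (a) and (b). Section \ref{secnorm} deduces the norm bound, and Section \ref{secmain} turns it into Theorem \ref{mainthm}.

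\subsection{Summary of Notation}
All functions are measurable.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm, $t_+\colonequals\max(t,0)$, and $\sgn(0)\colonequals1$.
\item $Z$ denotes a standard real Gaussian, and $\nu\colonequals\E|Z|=\sqrt{2/\pi}$. The density of $|Z|$ on $(0,\infty)$ is $\nu e^{-z^2/2}$.
\item $\psi(z)\colonequals\E\sgn(4z+Z)=\nu\int_0^{4z}e^{-t^2/2}\,dt$ for $z\in\R$. This function is odd.
\item $X,W$ are independent standard Gaussian vectors in $\R^n$, and $Y\colonequals(15X+8W)/17$. Since $15^2+8^2=17^2$, the Gaussian pairs $(X,Y)$ and $(Y,X)$ have the same law.
\item $\|f\|_2\colonequals(\E\|f(X)\|^2)^{1/2}$ for a scalar or vector valued function $f$ on $\R^n$.
\item For square integrable $f,g\colon\R^n\to\R$, put $m_f\colonequals\E[Xf(X)]\in\R^n$ and
$$B(f,g)\colonequals4\langle m_f,m_g\rangle-\E[f(X)g(Y)].$$
This is the bilinear form of \eqref{opdef}, but only the displayed formula is used.
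\item $M\colonequals\frac1\pi\big(8+4\arctan(1/4)\big)-1$. The alternating series for $\arctan$ gives
\begin{equation}\label{atan}
0.97<1-\tfrac1{48}<4\arctan(1/4)<1-\tfrac1{48}+\tfrac1{1280}<0.98.
\end{equation}
\end{itemize}

\section{A Lower Bound for Noisy Correlation}\label{secthree}

\begin{lemma}\label{trilem}
Let $f,g\colon\R^n\to[-1,1]$, let $h\colonequals(f+g)/2$, and let $u\in\R^n$ be a unit vector. Then
$$\E[f(X)g(Y)]\geq2\,\E\big[h(X)\psi(\langle u,X\rangle)\big]-1.$$
\end{lemma}

\begin{proof}
Let $\sigma\colonequals\sgn\langle u,X+Y\rangle$. Expanding $(1-\sigma f(X))(1-\sigma g(Y))\geq0$ gives
$$f(X)g(Y)\geq\sigma f(X)+\sigma g(Y)-1.$$
Exchanging $X$ and $Y$ preserves both $\sigma$ and the joint law, so $\E[\sigma g(Y)]=\E[\sigma g(X)]$. Hence $\E[f(X)g(Y)]\geq2\,\E[\sigma h(X)]-1$. Finally, $X+Y=\frac8{17}(4X+W)$, so $\E[\sigma\mid X]=\psi(\langle u,X\rangle)$.
\end{proof}

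\section{A One-Dimensional Estimate}\label{secone}

\begin{lemma}\label{onelem}
If $\nu/2\leq\alpha\leq\nu$, then
$$2\,\E|4\alpha Z-\psi(Z)|\leq4\alpha^2+M-1.$$
\end{lemma}

\begin{proof}
A change of variables gives
$$\psi(z)=4\nu z\,r(z^2),\qquad\text{where}\quad r(w)\colonequals\int_0^1e^{-8ws^2}\,ds.$$
The function $r$ is convex and decreasing, $r(0)=1$, and $r(1/2)<\int_0^\infty e^{-4s^2}ds=\sqrt\pi/4<1/2$. Therefore $r(w)\leq\max(1-w,1/2)$ for all $w\geq0$. Since $\alpha\geq\nu/2$, it follows that
$$\big(\psi(z)-4\alpha z\big)_+\leq4z\,(\nu-\alpha-\nu z^2)_+,\qquad z\geq0.$$
The density of $|Z|$ is at most $\nu$, and $\alpha\leq\nu$, so
$$\E\big(\psi(|Z|)-4\alpha|Z|\big)_+\leq\int_0^\infty4\nu z\,(\nu-\alpha-\nu z^2)_+\,dz=(\nu-\alpha)^2.$$
Using the oddness of $\psi$ and the identity $|t|=t+2(-t)_+$ with $t=4\alpha|Z|-\psi(|Z|)$, we get
$$2\,\E|4\alpha Z-\psi(Z)|\leq8\alpha\nu-2\,\E\psi(|Z|)+4(\nu-\alpha)^2=4\alpha^2+4\nu^2-2\,\E\psi(|Z|).$$
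By rotation invariance in the plane, $\E\psi(|Z|)=\P(|W_1|\leq4|X_1|)=1-\frac2\pi\arctan(1/4)$. Thus
\begin{equation}\label{mid}
4\nu^2-2\,\E\psi(|Z|)=M-1,
\end{equation}
and the lemma follows.
\end{proof}

\section{The Operator Norm}\label{secnorm}

\begin{prop}\label{normprop}
For every $n\geq1$ and all $f,g\colon\R^n\to[-1,1]$, we have $B(f,g)\leq M$.
\end{prop}

\begin{proof}
Let $h\colonequals(f+g)/2$ and $\alpha\colonequals\|m_h\|$. Then $|h|\leq1$ and
$$4\langle m_f,m_g\rangle\leq\|m_f+m_g\|^2=4\alpha^2.$$

\textbf{Case 1: $\alpha<\nu/2$.} Here $B(f,g)\leq4\alpha^2+1<\frac2\pi+1<M$, where the last inequality follows from \eqref{atan} and $2\pi<6.97$.

\textbf{Case 2: $\alpha\geq\nu/2$.} Put $u\colonequals m_h/\alpha$ and $Z\colonequals\langle u,X\rangle$. Then $\alpha=\E[h(X)Z]\leq\E|Z|=\nu$. Lemmas \ref{trilem} and \ref{onelem} give
\begin{align*}
B(f,g)&\leq4\alpha^2+1-2\,\E[h(X)\psi(Z)]\\
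&=1-4\alpha^2+2\,\E\big[h(X)\big(4\alpha Z-\psi(Z)\big)\big]\\
&\leq1-4\alpha^2+2\,\E|4\alpha Z-\psi(Z)|\leq M.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Although we do not need it, the bound is attained at $f(x)=g(x)=\sgn(x_1)$. Indeed, $\sgn(X_1+Y_1)$ agrees with $f(X)$ or with $g(Y)$, so Lemma \ref{trilem} is an equality for $u=(1,0,\ldots,0)$. Then $B(f,g)=4\nu^2+1-2\,\E\psi(|Z|)=M$ by \eqref{mid}.
\end{remark}

\section{Proof of Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For square integrable $F,G\colon\R^n\to\R^n$ with coordinates $F_k,G_k$, write $B(F,G)\colonequals\sum_{k=1}^nB(F_k,G_k)$. Bessel's inequality gives $\|m_f\|\leq\|f\|_2$ for scalar $f$, so by Cauchy--Schwarz
\begin{equation}\label{cont}
|B(F,G)|\leq5\|F\|_2\|G\|_2.
\end{equation}
The linear map $L(x)\colonequals x/\sqrt n$ has $\|L\|_2=1$ and $B(L,L)=4-\frac{15}{17}=\frac{53}{17}$. It is close to a map into the unit sphere, since
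$$\E\Big\|\frac X{\|X\|}-L(X)\Big\|^2=\E\Big(1-\frac{\|X\|}{\sqrt n}\Big)^2\leq\E\Big(1-\frac{\|X\|^2}{n}\Big)^2=\frac2n.$$
Round $x/\|x\|$ to a sufficiently fine finite net $v_1,\ldots,v_N$ of the unit sphere. This gives a measurable partition $A_1,\ldots,A_N$ of $\R^n$ such that $F\colonequals\sum_iv_i1_{A_i}$ satisfies $\|F\|_2=1$ and $\|F-L\|_2\leq2/\sqrt n$.

Define $a_{ij}\colonequals B(1_{A_i},1_{A_j})$. By bilinearity and \eqref{cont},
$$\sum_{i,j}a_{ij}\langle v_i,v_j\rangle=B(F,F)=B(L,L)+B(F-L,F)+B(L,F-L)\geq\frac{53}{17}-\frac{20}{\sqrt n}.$$
For any signs $\epsilon_i,\delta_j$, Proposition \ref{normprop} gives
$$\sum_{i,j}a_{ij}\epsilon_i\delta_j=B\Big(\sum_i\epsilon_i1_{A_i},\ \sum_j\delta_j1_{A_j}\Big)\leq M.$$
Substituting both estimates into \eqref{groeq} and letting $n\to\infty$ yields $K_G\geq53/(17M)$. By \eqref{atan} and $\pi>3.1415$,
\[
K_G\geq\frac{53\pi}{17\big(8-\pi+4\arctan(1/4)\big)}>\frac{53\cdot3.1415}{17\,(8.98-3.1415)}=\frac{166.4995}{99.2545}>1.6775.\qedhere
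\]
\end{proof}

\end{document}
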